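\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title[Integral models of hypersurfaces]
{\bf The number of integral models of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

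\begin{abstract}
Consider a smooth hypersurface of degree $d\ge 3$ in $\PP^{n-1}$ over a
number field. We bound the number of its inequivalent integral equations of
given discriminant by a power of the norm of the discriminant. When $d\ge 4$,
and also for plane cubics, the exponent is
$(n-1)/(d(d-1)^{n-1})+\varepsilon$, which is optimal up to $\varepsilon$. For
cubics of higher dimension, we determine the exponent up to a factor $n/(n-1)$.
\end{abstract}

\maketitle
\tableofcontents

Let $k$ be a number field with ring of integers $\cO_k$. Let $F$ be a
nonsingular form over $k$ of degree $d\ge 3$ in $n\ge 2$ variables. Put
\[
e=d-1,\qquad D=de^{n-1},\qquad
\Delta(F)=\Res(\partial_1F,\dots,\partial_nF).
\]
Up to a fixed power of $d$, $\Delta$ is the usual discriminant. It satisfies
\begin{equation}\label{eq:disc}
\Delta(\lambda F\circ g)=\lambda^{ne^{n-1}}(\det g)^{D}\Delta(F).
\end{equation}
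A \emph{model} of $F$ is a form $\lambda F\circ g$ with coefficients in
$\cO_k$, where $\lambda\in k^*$ and $g\in\GL_n(k)$. Two models are
\emph{equivalent} if they are in the same orbit under
$\cO_k^*\times\GL_n(\cO_k)$. For a nonzero ideal $\fd$ of $\cO_k$, let
$m(F,\fd)$ be the number of equivalence classes of models $G$ with
$\Delta(G)\cO_k=\fd$. How large can this number be?

Its finiteness goes back, over $\Q$, to Jordan \cite{Jor}. Koll\'ar \cite{Kol}
proved finiteness theorems for models by geometric invariant theory. Elsenhans
and Stoll (\cite{ES}, \S 9) discuss how to list the minimal models, and point
out that there is no uniform bound for their number. Sadek \cite{Sad} counted
the minimal models of soluble plane cubics. For binary forms the question was
answered by B\'erczes, Evertse and Gy\H{o}ry \cite{BEG}. They showed that the
irreducible integral binary forms of degree $d$ with a given root field and
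index $c$ fall into $O(c^{2/(d(d-1))+\varepsilon})$ classes, and that the
exponent cannot be lowered. We know of no corresponding bound for $n\ge 3$.
Our main result covers all $n$. Set
\[
\gamma=\begin{cases}
n-1 & \text{if } d\ge 4 \text{ or } n\le 3,\\
n   & \text{if } d=3 \text{ and } n\ge 4.
\end{cases}
\]

\begin{theorem}[Theorem~\ref{thm:global}]\label{thm:A}
For every $\varepsilon>0$ there is a constant $C$, depending only on
$k,n,d,\varepsilon$, such that for all $F$ and $\fd$,
\[ m(F,\fd)\le C\,\Nm(\fd)^{\gamma/D+\varepsilon}. \]
\end{theorem}

\begin{proposition}[Proposition~\ref{prop:lower}]
For every $F$ there are ideals $\fd$ of arbitrarily large norm such that
$m(F,\fd)\gg_F\Nm(\fd)^{(n-1)/D}$.
\end{proposition}

So the optimal exponent is $(n-1)/(d(d-1)^{n-1})$ for all smooth hypersurfaces
of degree at least $4$ and for plane cubics. For cubics in $n\ge 4$ variables
we do not determine it: we only show that it lies between $(n-1)/D$ and $n/D$.

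Over $\Q$, a model is \emph{minimal} if $|\Delta|$ takes its least possible
value $\Delta_{\min}$. As a special case of Theorem~\ref{thm:A} we get:

\begin{corollary}
A smooth plane curve of degree $d\ge 3$ over $\Q$ has
\[O_{d,\varepsilon}\bigl(\Delta_{\min}^{\,2/(d(d-1)^2)+\varepsilon}\bigr)\]
inequivalent minimal models.
\end{corollary}

Theorem~\ref{thm:A} is deduced from a local estimate which is uniform in the
prime.

\begin{theorem}[Theorem~\ref{thm:rel} and Proposition~\ref{prop:cubic}]
\label{thm:B}
Let $K$ be the completion of $k$ at a prime, with its normalized absolute
value, and let $f$ be a nonsingular form of degree $d$ on $K^n$. The number of
lattices of volume $1$ on which $f$ is integral is at most
$C|\Delta(f)|^{-\gamma/D-\varepsilon}$, where $C$ depends only on
$k,n,d,\varepsilon$.
\end{theorem}

A binary form is a product of linear forms, and this allows one to group the
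lattices so that $f$ remains integral on the sum of each group
(\S~\ref{ss:two}). In more variables there is no such factorization. We
construct the lattices one basis vector at a time instead. The volume of the
set of possible vectors $v$ is bounded by a resultant
(Proposition~\ref{prop:vol}). This bound may exceed the expected one,
$|\Delta(f)|^{-1/D}$. But once $v$ is chosen, the gradient $y$ of $f$ at $v$ is
integral on all the remaining lattices, so $f$ can be replaced by $f+zy^d$.
The main point (Proposition~\ref{prop:key}) is that the valuation of the
discriminant then drops by an amount proportional to the excess volume. For
$d\ge 4$ this gain compensates for the excess.

\medskip
{\bf Notation.} In \S\S~\ref{s:prelim}--\ref{s:count}, $K$ is the completion of
$k$ at a prime $\p$, with valuation ring $\cO$, uniformizer $\pi$, residue
field of order $q$, and $|\pi|=1/q$. We let $\Omega$ be a complete
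algebraically closed valued extension of $K$, enlarged whenever necessary. The
constants implied by $O(\,)$ and $\ll$ depend only on $k,n,d$ and on the
parameters $\varepsilon,\eta$. They never depend on $\p$ or on the form. Note
that $\log|a|=O(1)$ for a fixed $a\in\Q^*$. We write $t^+=\max(t,0)$. Zeros
are counted with multiplicity, and $\av$ denotes an average.

We let $V$ be a $K$-vector space of dimension $n$, with a Haar measure giving
volume $1$ to some lattice. The dual space $V^*$ has the dual measure, and
$L^*$ is the dual of a lattice $L$. For a polynomial $P$ on $V$ with
coefficients in $\Omega$, $\|P\|_L$ is the largest absolute value of its
coefficients in a basis of $L$. This norm is multiplicative. We say that $P$
is \emph{integral on $L$} if $\|P\|_L\le 1$. For a nonsingular form $f$ of
degree $d$ on $V$, we put
\[
h(f,L)=-\tfrac1D\log|\Delta(f)|,\quad
\text{with $\Delta(f)$ computed in a basis of $L$.}
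\]
This is nonnegative if $f$ is integral on $L$. By \eqref{eq:disc},
$h(f,L)=h-\log\vol L$, where $h=h(f)$ is the value on the lattices of volume
$1$. If $L$ is a lattice in a subspace of dimension $j$, we define $h(f,L)$ by
restricting $f$ and replacing $D$ with $de^{j-1}$.

\section{Generic points, volumes and lattices}\label{s:prelim}

This section collects the general estimates that we need.

\subsection{Generic points}
A family $(t_i)$ in $\Omega$ is \emph{generic} over a subfield $K'$ if
$|t_i|\le1$ and the residues of the $t_i$ are algebraically independent over
the residue field of $K'$. For a polynomial $P$ with coefficients algebraic
over $K'$, $|P(t)|$ is then the largest absolute value of a coefficient. In
particular $|P(t)|\ge|P(u)|$ whenever all $|u_i|\le 1$. A \emph{generic point}
of a lattice is a vector whose coordinates in a basis are generic. When
several generic elements occur together, they are taken jointly generic over
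$K$. Each of them is then generic over the field generated by the others.

The next lemma is a weak form of estimates of Dwork and Robba \cite{DwR}.

\begin{lemma}\label{lem:der}
Let $K\subseteq K'\subset\Omega$, and let $t\in\Omega^*$ satisfy
$|\sum c_it^i|=\max|c_i||t|^i$ for all polynomials over $K'$. Let
$\partial=d/dt$. If $c$ is algebraic of degree at most $N$ over $K'(t)$, then
$|t\,\partial c|\le C_N|c|$, where $C_N$ depends only on $k$ and $N$.
\end{lemma}

\begin{proof}
The derivation $\delta=t\partial$ extends to the completion $E$ of $K'(t)$,
where $|\delta a|\le|a|$, and then to the algebraic closure of $E$. We use
induction on the degree $N\ge2$ of $c$ over $E$. Constants may depend on $N$.

Let $P$ be the minimal polynomial of $c$, and let $r\le|c|$ be the distance
from $c$ to the nearest other root. Write $P(c+T)=\sum_{j\ge1}p_jT^j$. Then
$|p_j|r^{j-1}\ge|p_1|$ for some $j\ge 2$. By the Newton polygon, $P'$ has a
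root $b$ with $|c-b|\le r/|j|\ll r$. Put $u=c-b$ and $P(b+T)=\sum q_jT^j$. With
$c'$ running through the roots of $P$, we have
\[
\max_j|q_ju^j|=|u|\prod_{c'\ne c}\max(|u|,|c'-c|)\ll|u|\,|P'(c)|.
\]
The induction hypothesis applies to $b$ and to the $q_j\in E(b)$.
Differentiating $\sum q_ju^j=0$ gives
$|P'(c)||\delta u|\ll\max|q_ju^j|$. Hence $|\delta u|\ll|u|$, and
$|\delta c|\ll\max(|u|,|b|)\ll|c|$.
\end{proof}

\subsection{Volumes and resultants}

\begin{lemma}\label{lem:sub}
Let $P\ne 0$ be a polynomial of degree $N$ with coefficients in $\Omega$.
\begin{enumerate}[\rm (1)]
\item Suppose that $P$ is in one variable, with leading coefficient $a$. If
$S\subseteq\cO$ has volume $\sigma>0$, then $\sup_S|P|\ge|a|(\sigma/3)^N$.
\item Suppose that $P$ is in $r$ variables, and let $L\subset K^r$ be a lattice.
Then $|P|\ge\exp(-10rN)\|P\|_L$ on at least $9/10$ of the volume of $L$.
\end{enumerate}
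\end{lemma}

\begin{proof}
For $b\in\Omega$, the set $\{x\in K : |x-b|\le t\}$ has volume at most $t$. So
the mean of $\log|x-b|$ on $S$ is at least $\log\sigma-1$. Factoring $P$ gives
(1). Likewise the mean on $\cO$ is at least $\log^+|b|-1$. Integrating one
variable at a time, we find that the nonnegative function $\log(\|P\|_L/|P|)$
has mean at most $rN$ on $L$. This gives (2).
\end{proof}

We use the standard properties of resultants (\cite{GKZ}, Chapter 13). In
particular, if the forms $P_1,\dots,P_{r-1}$ define a finite scheme
$Z\subset\PP^{r-1}$, and $A,B$ are forms of the same degree with $B$ nowhere
zero on $Z$, we have \emph{Poisson's formula}
\[
\Res(P_1,\dots,P_{r-1},A)=\Res(P_1,\dots,P_{r-1},B)\prod_{x\in Z}(A/B)(x).
\]

Recall that the transfinite diameter $d_\infty(S)$ of a bounded set
$S\subset\mathbb C_p^n$ is the limit, as $N\to\infty$, of
$\sup|\det(\xi_i^\alpha)|^{1/\sum|\alpha|}$. Here $\alpha$ runs through the
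exponents of degree $|\alpha|\le N$, and the supremum is over all families of
points $\xi_i\in S$ making the matrix square. We need the following case of a
theorem of DeMarco and Rumely (\cite{DR}, Theorem 1.2): if $P_1,\dots,P_n$ are
forms of the same degree $\delta$ with resultant $R\ne0$, then
\begin{equation}\label{eq:DR}
d_\infty\bigl(\{x : |P_1(x)|\le1,\dots,|P_n(x)|\le 1\}\bigr)^n=|R|^{-1/\delta^n}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $P_1,\dots,P_n$ be forms on $K^n$, defined over $K$, of degrees
$d_1,\dots,d_n$ and with resultant $R\ne0$. Let $S$ be a subset of positive
volume of a lattice $L$, on which all $|P_i|\le1$. Then
\[
\vol S\ll\Bigl(1+\log\frac{\vol L}{\vol S}\Bigr)^{n}\,|R|^{-1/(d_1\cdots d_n)}.
\]
\end{lemma}

\begin{proof}
Both sides are multiplied by the same factor under a linear change of
variables. So we may take $L=\cO^n$. Let $\sigma=\vol S$. We claim that there
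is $r\in\mathbb R_{>0}^n$ with
$r_1\cdots r_n\gg\sigma(1-\log\sigma)^{-n}$ such that
\begin{equation}\label{eq:lex}
\sup_S|P|\ge|a|\,r^\alpha
\end{equation}
for every polynomial $P$ with lexicographically leading term $ax^\alpha$.

Let $S_t\subseteq\cO^{n-1}$ be the set of $(x_2,\dots,x_n)$ above which the
fiber of $S$ has volume at least $t$. Since
$\int_{\sigma/2}^1\vol S_t\,dt\ge\sigma/2$, there is $t\le1$ with
$t\vol S_t\ge\sigma/(2\log(2/\sigma))$. Take $r_1=t/3$. The claim follows from
Lemma~\ref{lem:sub}(1) and from induction on $n$, applied to $S_t$.

We now use the leading term argument of Zaharjuta \cite{Zah}. Order the
monomials of degree at most $N$ lexicographically, and choose the points
$\xi_i$ successively. As a polynomial in $\xi_i$, the $i$-th leading principal
minor of $(\xi_i^\alpha)$ has the preceding minor as its leading coefficient.
So \eqref{eq:lex} gives $\sup|\det(\xi_i^\alpha)|\ge\prod_\alpha r^\alpha$,
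whence $d_\infty(S)^n\ge r_1\cdots r_n$. It remains to apply \eqref{eq:DR} to
the forms $P_i^{\delta/d_i}$, with $\delta=d_1\cdots d_n$.
\end{proof}

\subsection{Families of lattices}

\begin{lemma}\label{lem:proper}
There are a constant $C$ and numbers $c_\p\ge0$, zero for almost all $\p$ and
depending only on $k,n,d,\p$, with the following property. Let $f$ be
nonsingular and let $g\in\GL_n(\Omega)$ with $|\det g|=1$. If $f$ and $f\circ g$
are integral on $\cO^n$, then the entries of $g$ satisfy
$\log|g_{ij}|\le-C\log|\Delta(f)|+c_\p$.
\end{lemma}

\begin{proof}
Let $U$ be the affine variety of nonsingular forms over $\Q$. Its points are
stable under $\SL_n$, so the action is proper (\cite{MFK}, Propositions 4.1, 4.2
and Corollary 2.5). Hence the affine morphism $\SL_n\times U\to U\times U$,
$(g,f)\mapsto(f,f\circ g)$, is finite. Each $g_{ij}$ is therefore a root of a
fixed monic polynomial whose coefficients are polynomials over $\Q$ in
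$1/\Delta(f)$ and in the coefficients of $f$ and $f\circ g$. This proves the
lemma when $\det g=1$. In general, divide $g$ by an $n$-th root of $\det g$.
\end{proof}

Consequently, if $f$ is integral on a lattice $L_0$ of volume $1$, there is
$t\in\cO$ such that every lattice $L$ of volume $1$ on which $f$ is integral
satisfies
\begin{equation}\label{eq:diam}
tL_0\subseteq L\subseteq t^{-1}L_0,\qquad -\log|t|=O(h+1).
\end{equation}
In particular there are finitely many such lattices.

The next lemma adapts Wolff's ``two-ends'' reduction \cite{Wol}. We regard
$x\in V\otimes\Omega$ as a linear form on $V^*$, so that
$\|x\|_\Lambda=\max_{y\in\Lambda}|y(x)|$ for a lattice $\Lambda\subset V^*$.

\begin{lemma}\label{lem:ends}
Let $(G(L))_{L\in X}$ be a finite nonempty family of lattices in $V^*$, each of
index at most $I$ in the sum of the family. Let $\eta>0$. There is a sum
$\Lambda$ of some of the $G(L)$ with the following property. For any nonzero
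$x_1,\dots,x_N\in V\otimes\Omega$, at least $\frac12I^{-\eta}\#X$ elements
$L\in X$ satisfy
\[
G(L)\subseteq\Lambda\quad\text{and}\quad
\|x_i\|_{G(L)}\ge(2N)^{-1/\eta}\|x_i\|_\Lambda\ \text{ for all } i.
\]
\end{lemma}

\begin{proof}
Put $X_\Lambda=\{L : G(L)\subseteq\Lambda\}$. The maximum of
$\#X_\Lambda/(\vol\Lambda)^\eta$ over all lattices is attained at a sum
$\Lambda$ of some of the $G(L)$. Comparing with the sum of the whole family
gives $\#X_\Lambda\ge I^{-\eta}\#X$. Let $c=(2N)^{-1/\eta}$. The lattice
$\Lambda_i=\{y\in\Lambda : |y(x_i)|\le c\|x_i\|_\Lambda\}$ has index at least
$1/c$ in $\Lambda$. By maximality,
$\#X_{\Lambda_i}\le\#X_\Lambda/(2N)$. The elements of
$X_\Lambda\setminus\bigcup_iX_{\Lambda_i}$ have the required properties.
\end{proof}

\section{The gradient map}\label{s:grad}

Let $f$ be a nonsingular form of degree $d$ on $V$, defined over $K$. We do
not assume here that it is integral. The main results are
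Propositions~\ref{prop:vol} and~\ref{prop:key}.

\subsection{Fibers and discriminants}
The gradient $\Phi=df\colon V\to V^*$ is finite and flat of degree $e^n$. Let
$Z(y)$ be its fiber over $y$, taken over $\Omega$. The product over $Z(y)$ of
the values of a polynomial is a polynomial in $y$. For instance,
\[ P(y,\ell)=\prod_{x\in Z(y)}\ell(x)\qquad(y,\ell\in V^*) \]
is a polynomial over $K$, homogeneous of degree $e^{n-1}$ in $y$. Put
\[
w(y)=\av_{x\in Z(y)}\log|f(x)|,\qquad w^+(y)=\av_{x\in Z(y)}\log^+|f(x)|.
\]
If $\Phi(x)=y$, Euler's identity reads $y(x)=d\cdot f(x)$. For a $K$-derivation
$\partial$ of a field containing the coordinates of $x$, we have
$\partial(f(x))=y(\partial x)$. Differentiating Euler's identity therefore
gives
\begin{equation}\label{eq:euler}
e\,\partial(f(x))=(\partial y)(x).
\end{equation}

\begin{lemma}\label{lem:fib}\leavevmode
\begin{enumerate}[\rm (1)]
\item If $y$ is a generic point of a lattice $\Lambda\subset V^*$, then
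$\|x\|_\Lambda\ll|f(x)|$ for all $x\in Z(y)$.
\item For every nonzero $y\in V^*$ there is $z\in\cO$ such that $f+zy^d$ is
nonsingular and $h(f+zy^d)\le h(f)-\frac ed\,w^+(y)+O(1)$.
\item Let $y\in V^*$ with $w(y)\ne-\infty$, and let $L$ be a lattice with
$y(L)=\cO$. Then $f$ is nonsingular on $\ker y$, and
$h(f,L\cap\ker y)=h(f,L)-\frac ed\,w(y)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:euler} and Lemma~\ref{lem:der} to the derivations with
respect to the coordinates of $y$.

(2) Introduce a new variable $x_0$. Compute the resultant of the $n+1$ forms
$\Phi(x)-x_0^ey$ and $x_0-\zeta y(x)$, where $\zeta^e=-d\cdot z$, first by
eliminating $x_0$ and then by Poisson's formula. We obtain
\[
\Delta(f+zy^d)=\pm\Delta(f)\prod_{x\in Z(y)/\mu_e}\bigl(1+d\cdot z\,y(x)^e\bigr).
\]
As a polynomial in $z$, this has norm $|\Delta(f)|\exp(e^nw^+(y)+O(1))$ on
$\cO$. Now use Lemma~\ref{lem:sub}(2).

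(3) Take coordinates on $L$ with $y=x_n$. The same computation for the forms
$\Phi(x)-x_0^ey$ and $x_n$ gives
$\Delta(f|_{x_n=0})^e=\pm\Delta(f)\prod_{x\in Z(y)}y(x)$.
\end{proof}

\subsection{Averages attached to a lattice}\label{ss:rho}
For the rest of this section, fix a lattice $\Lambda\subset V^*$ and let
$M=\Lambda^*\subset V$. Write $\|x\|=\|x\|_\Lambda$ for vectors and
$\|y\|=\|y\|_M$ for linear forms. The function
\[ \varphi(x)=\log\|x\|-\tfrac1e\log\|\Phi(x)\| \]
is defined on the projective space of lines in $V\otimes\Omega$.

Let $y_1,\dots,y_n,a_1,\dots,a_n$ be generic points of $\Lambda$. The basis
$v_1,\dots,v_n$ dual to $y_1,\dots,y_n$ consists of generic points of $M$. Put
$b_j(x)=\Phi(x)(v_j)$, so that $\Phi=\sum b_jy_j$. For $0\le j\le n-1$, the
equations
\[ b_1=\dots=b_j=a_{j+2}=\dots=a_n=0 \]
define a finite projective scheme $Z_j$ of degree $e^j$. Set
\[
\rho_j=\av_{Z_j}\varphi,\qquad\rho_j^+=\av_{Z_j}\varphi^+,\qquad
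\rho=\rho_{n-1}^+.
\]
The fiber $Z(y_n)$ maps $e$-to-one onto $Z_{n-1}$, and $\varphi(x)=\log\|x\|$ on
it. By Lemma~\ref{lem:fib}(1),
\begin{equation}\label{eq:wrho}
w(y_n)\ge\rho_{n-1}-O(1),\qquad w^+(y_n)\ge\rho-O(1).
\end{equation}

\begin{lemma}\label{lem:rho}\leavevmode
\begin{enumerate}[\rm (1)]
\item We have $\rho_0+\dots+\rho_{n-1}=\frac de\,h(f,M)$.
\item Let $M_0\subseteq M$ be a lattice in a subspace $V_0$ of dimension
$j\ge1$ on which $f$ is nonsingular. Then
$\rho_0+\dots+\rho_{j-1}\le\frac de\,h(f,M_0)$.
\item We have $\rho_0^+\le\rho_1^+\le\dots\le\rho_{n-1}^+=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)--(2) Let $R_j=\Res(b_1,\dots,b_j,a_{j+1},\dots,a_n)$, computed in a basis
of $M$. Then $|R_0|=1$ and $|R_n|=|\Delta(f)|$. At a point $x$ of $Z_j$,
genericity gives $|b_{j+1}(x)|=\|\Phi(x)\|$ and $|a_{j+1}(x)|=\|x\|$. By
Poisson's formula, $\log|R_{j+1}|=e\log|R_j|-e^{j+1}\rho_j$. Hence
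\[ \rho_0+\dots+\rho_{j-1}=-e^{-j}\log|R_j|, \]
which proves (1). For (2), specialize $v_1,\dots,v_j$ to a basis of
$M\cap V_0$, and $a_{j+1},\dots,a_n$ to a basis of its annihilator in $\Lambda$.
This does not increase $|R_j|$. So the sum is at most
$\frac de\,h(f,M\cap V_0)\le\frac de\,h(f,M_0)$.

(3) Let $1\le j\le n-1$. By Bertini's theorem, the equations
\[ b_1=\dots=b_{j-1}=a_{j+2}=\dots=a_n=0 \]
define a smooth geometrically connected curve $Y$. On it, $Z_{j-1}$ and $Z_j$
are the divisors of $a_{j+1}$ and $b_j$. The curve is defined over the
completion $K'$ of $K(v_1,\dots,v_{j-1},a_{j+2},\dots,a_n)$, a discretely
valued field with uniformizer $\pi$.

Choose a regular projective model $\mathcal Y$ of $Y$ on which the maps $x$ and
$\Phi(x)$, written in bases of $M$ and $\Lambda$, extend to morphisms to
$\PP^{n-1}$. Let $\mathcal A$ and $\mathcal B$ be the two pull-backs of
$\cO(1)$. Then $\mathcal A^{\otimes e}=\mathcal B(E)$ for a vertical divisor
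$E$. At a point $x$ of the generic fiber, a local equation of $E$ around the
reduction of $x$ has absolute value $\exp(-e\varphi(x))$. Write $E=E^+-E^-$,
with $E^\pm$ effective and without common component.

After extension of scalars, the divisors of the generic sections $a_{j+1}$ of
$\mathcal A$ and $b_j$ of $\mathcal B$ are horizontal. They meet the closed
fiber only above generic points of the closed fiber of $\mathcal Y$.
Intersecting them with $E^+$ gives
\[
\deg(\mathcal A|_{E^+})\log q=e^{j}\rho_{j-1}^+,\qquad
\deg(\mathcal B|_{E^+})\log q=e^{j+1}\rho_j^+.
\]
The intersection form on vertical divisors is negative semi-definite
(\cite{Liu}, Theorem 9.1.23), and $E^-\cdot E^+\ge0$. Therefore
\[ e^{j+1}(\rho_{j-1}^+-\rho_j^+)=(E\cdot E^+)\log q\le0.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:vol}
Let $S$ be a subset of positive volume of a lattice $L_1\subset V$. Suppose
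that $|f|\le1$ on $S$ and that $\Phi(S)\subseteq\Lambda$. Then
\[
\vol S\ll\Bigl(1+\log\frac{\vol L_1}{\vol S}\Bigr)^{n}
\exp\Bigl(h+\frac{\rho_0+\dots+\rho_{n-2}}{d}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $R=\Res(b_1,\dots,b_{n-1},f)$, computed in a basis of $M$. Poisson's
formula gives $R^e=R_n^d\prod_{Z_{n-1}}f^e/b_n^d$. As $b_n=1$ on $Z(y_n)$, we get
\[ -\tfrac1D\log|R|=\tfrac de\,h(f,M)-\tfrac1d\,w(y_n). \]
By Lemma~\ref{lem:sub}(2), we can specialize $v_1,\dots,v_{n-1}$ to elements of
$M$ while changing $\log|R|$ by $O(1)$. The resulting forms $b_j$ are defined
over $K$ and are bounded by $1$ on $S$. Apply Lemma~\ref{lem:res}, recalling
that $\log\vol M=h-h(f,M)$. We obtain the stated bound with the exponent
$h+\frac1e\,h(f,M)-\frac1d\,w(y_n)$. Lemma~\ref{lem:rho}(1) and
\eqref{eq:wrho} complete the proof.
\end{proof}

\subsection{A lower bound on special fibers}
For $y\in\Lambda$, put
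\[ \theta(y)=\av_{x\in Z(y_n)}\log\frac{\|x\|}{|y(x)|}\in[0,+\infty]. \]
We show that if $\theta(y)$ is bounded, then $w^+(y)$ retains a fixed
proportion of $\rho$, however special $y$ may be otherwise.

\begin{proposition}\label{prop:key}
For every $y\in\Lambda$ with $\theta(y)<\infty$, we have
\[ w^+(y)\ge\frac{d-2}{d-1}\,\rho-\frac{d}{d-1}\,\theta(y)-O(1). \]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the affine curve defined by $b_j(x)=y(v_j)$ for $1\le j\le n-1$.
On $\Gamma$ we have
\[ \Phi(x)=y+s(x)\,y_n,\qquad\text{where } s=b_n-y(v_n). \]
Its scheme of points at infinity is $Z_{n-1}$, on which $f$ does not vanish by
Lemma~\ref{lem:fib}(1). Let $z$ be a further generic scalar, and let
$W=\Gamma\cap\{f=z\}$. This is a finite scheme of degree $D$.

\smallskip
\noindent{\it Step 1: an inequality on $W$.} Let $x\in W$. With
$\partial=d/dz$, Equality~\eqref{eq:euler} reads $e=(\partial s)\,y_n(x)$.
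Lemma~\ref{lem:der} then gives $1\ll|s\,y_n(x)|$. Hence
\[ |y(x)|=|d\cdot z-s\,y_n(x)|\ll|s|\,\|x\|. \]
Moreover $|y(x)|\le\|x\|=|a_n(x)|$. Therefore
\begin{equation}\label{eq:point}
|y/a_n|\ll\min(1,|s|)\le|s/(s-1)|\quad\text{on } W.
\end{equation}

\smallskip
\noindent{\it Step 2: summation over $W$.} Let $A$ be one of the polynomials
$y$, $a_n$, $s$, $s-1$. Its leading form $A_\infty$ does not vanish on $Z_{n-1}$.
As $z$ is generic, we can put
\[
\Sigma(A)=\sum_{\Gamma\cap\{A=0\}}\log|f-z|=\sum_{\Gamma\cap\{A=0\}}\log^+|f|.
\]
Homogenize $A$, $f-z$ and the equations of $\Gamma$, and compute their
resultant by Poisson's formula in two ways. This gives
\[
|\Res(b_1,\dots,b_{n-1},f)|^{\deg A}\prod_W|A|
=|\Res(b_1,\dots,b_{n-1},A_\infty)|^{d}\exp\Sigma(A).
\]
In particular $A$ has no zero on $W$. Taking quotients, we find
\begin{align*}
\sum_W\log|y/a_n|&=\Sigma(y)-\Sigma(a_n)-D\,\theta(y),\\
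\sum_W\log|s/(s-1)|&=\Sigma(s)-\Sigma(s-1)=e^n\bigl(w^+(y)-w^+(y+y_n)\bigr).
\end{align*}
Now $\Sigma(y)\ge0$. Also $w^+(y+y_n)=w^+(y_n)$, because $y+y_n$ is a generic
point of $\Lambda$. From \eqref{eq:point} and \eqref{eq:wrho} we deduce
\[ w^+(y)\ge\rho-e^{-n}\Sigma(a_n)-\tfrac de\,\theta(y)-O(1). \]
It remains to prove that $\Sigma(a_n)\le e^{n-1}\rho+O(1)$.

\smallskip
\noindent{\it Step 3: the bound on $\Sigma(a_n)$.} For $u\in V^*\otimes\Omega$
with $\|u\|\le1$, let $T(u)$ be the fiber over $u$ of the map
$\ker a_n\to(V^*\otimes\Omega)/\Omega y_n$ induced by $\Phi$. This map is finite
and flat of degree $e^{n-1}$, since $R_{n-1}\ne0$. We have
$T(y)=\Gamma\cap\{a_n=0\}$.

Let $x\in T(u)$ and write $\Phi(x)=u+sy_n$. Then $s$ is a root of the
polynomial $P(u+sy_n,a_n)$. Its leading coefficient is $P(y_n,a_n)$, and by
genericity no other coefficient has larger absolute value. So $|s|\le1$. Thus
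$\|\Phi(x)\|\le1$, and $|f(x)|\ll\|x\|$ by Euler's identity. It follows that
\[
\Sigma(a_n)\le H(y)+O(1),\qquad\text{where } H(u)=\sum_{x\in T(u)}\log^+\|x\|.
\]
For $u=y$ and for $u=y_{n-1}$, we have
$H(u)=\log\bigl|\prod_{x\in T(u)}(z-a_1(x))\bigr|$. The product is a polynomial
in $u$ over $K(y_n,a_1,a_n,z)$, and $y_{n-1}$ is generic over this field. Hence
$H(y)\le H(y_{n-1})$. Finally, $T(y_{n-1})$ maps $e$-to-one onto $Z_{n-2}$, and
$\|\Phi(x)\|=\max(1,|s|)=1$ on it. By Lemma~\ref{lem:rho}(3),
\[ H(y_{n-1})=e^{n-1}\rho_{n-2}^+\le e^{n-1}\rho.\qedhere \]
\end{proof}

\section{Counting lattices}\label{s:count}

We now prove Theorem~\ref{thm:B}. For the induction we allow a direct summand
of the lattices to be prescribed. For $m\ge2$, put $\gamma_m=m-1$ if $d\ge4$ or
$m=2$, and $\gamma_m=m$ otherwise.

\begin{theorem}\label{thm:rel}
Let $V=V_0\oplus V'$ with $\dim V'=m\ge2$, and let $M_0$ be a lattice in $V_0$.
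Let $f$ be a nonsingular form of degree $d$ on $V$, and let $h=h(f)$. Let $X$ be
a set of lattices $L=M_0\oplus L'$ of volume $1$, with $L'\subset V'$, on which
$f$ is integral. Then for all $\varepsilon>0$,
\[ \#X\ll\exp\bigl((\gamma_m+\varepsilon)h\bigr). \]
\end{theorem}

The case $V_0=0$ is Theorem~\ref{thm:B}, except for plane cubics, which are
treated in \S~\ref{ss:cubic}. In the proof we suppose $X\ne\emptyset$. Then
$h\ge0$ and \eqref{eq:diam} holds. Note that
$(h+2)^{O(1)}\ll\exp(\eta h)$ for every $\eta>0$.

\subsection{The case $m=2$}\label{ss:two}
Write $f=\sum_\alpha t^\alpha f_\alpha$, where $t$ is a system of coordinates on
$M_0$ and the $f_\alpha$ are binary forms on $V'$. Factor the nonconstant
$f_\alpha$ into linear forms $\ell$, over an extension of $K$ of bounded degree.
By \eqref{eq:diam}, each $\|\ell\|_{L'}$ takes $O(h+1)$ values on $X$. So $X$
splits into $(h+2)^{O(1)}$ classes on which all these norms are constant.

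Let $N$ be the sum of the lattices $L'$ in one class. Then
$\|\ell\|_N=\|\ell\|_{L'}$ for all $\ell$, so $f$ is integral on $M_0\oplus N$.
Hence $0\le h(f,M_0\oplus N)=h-\log[N:L']$. The index $[N:L']=q^j$ is constant
on the class, and $N$ has $1+q+\dots+q^j\le2q^j$ sublattices of this index. So
the class has at most $2\exp h$ elements. \qed

\subsection{The inductive step}
Let $m\ge3$, and suppose that Theorem~\ref{thm:rel} holds for $m-1$. Fix a
small $\eta>0$. For $v\in V$, let $v'$ be its component in $V'$.

\smallskip
\noindent{\it Step 1: normalization of $f$.} Write $f=\sum_jf_j$, with $f_j$
homogeneous of degree $j$ in the variables of $V'$, and put $f_+=f-f_0$. We
reduce to the case where
\begin{equation}\label{eq:norm}
h(f,M_0)=O(1),\qquad\|f_+\|_L\gg1\ \text{ for all } L\in X.
\end{equation}
The first condition is empty if $V_0=0$.

If $\|f_+\|_L=q^{-c}$, then $\pi^c$ divides one of the partial derivatives of
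$f$, so $0\le c\le Dh/\log q$. At the cost of a factor $O(h+1)$, we may suppose
that $c$ is constant on $X$. Consider the forms
\[ \tilde f=f_0+G_0+z\pi^{-c}f_+, \]
where $z\in\cO$ and $G_0$ is a form of degree $d$ on $V_0$, integral on $M_0$.
They are integral on all $L\in X$, and $f$ is one of them. Apply
Lemma~\ref{lem:sub}(2) to $\Delta(\tilde f)$, $\Delta(\tilde f|_{V_0})$ and $z$,
viewed as polynomials in $(G_0,z)$. We find an $\tilde f$ which satisfies
\eqref{eq:norm} and $h(\tilde f)\le h+O(1)$. We replace $f$ by $\tilde f$.

\smallskip
\noindent{\it Step 2: choice of $\Lambda$.} For $L\in X$, write $\Phi$ in a
basis of $L$ as a polynomial with coefficients in $V^*$. Let
$G(L)\subseteq L^*$ be the $\cO$-module generated by these coefficients. It is
a lattice because $\Phi$ is dominant. As $\Phi$ is an integral polynomial map
from $L$ to $G(L)$, its resultant in bases of these two lattices is integral.
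This means that $[L^*:G(L)]^{e^{n-1}}\le\exp(Dh)$. Together with
\eqref{eq:diam}, this shows that Lemma~\ref{lem:ends} applies with
$\log I=O(h+1)$.

Let $\Lambda$ be the lattice that it provides, and use the notation of
\S~\ref{ss:rho}. Taking for the $x_i$ the points of $Z(y_n)$, we get a subset
$X_1\subseteq X$ such that
\begin{equation}\label{eq:X1}
\#X\ll\exp(O(\eta h))\,\#X_1,
\end{equation}
and such that $G(L)\subseteq\Lambda$ and $\|x\|_{G(L)}\gg\|x\|$ for all
$L\in X_1$ and $x\in Z(y_n)$. Here and below, the constant in $O(\eta h)$ does
not depend on $\eta$.

The polynomial $v\mapsto\Phi(v)(x)$ has norm $\|x\|_{G(L)}$ on $L$. The
polynomial $\Phi(v)(v')=\sum_jjf_j(v)$ has norm $\gg1$ on $L$ by
\eqref{eq:norm}. Apply Lemma~\ref{lem:sub}(2) to the latter, and to the product
of the former over $x\in Z(y_n)$. For each $L\in X_1$, we obtain a set
$U_L\subseteq L$ of volume at least $1/2$ on which
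\begin{equation}\label{eq:UL}
\theta(\Phi(v))=O(1),\qquad|\Phi(v)(v')|\gg1.
\end{equation}

\smallskip
\noindent{\it Step 3: the volume of $S=\bigcup_{L\in X_1}U_L$.} Every $G(L)$
takes integral values on $M_0$, hence so does $\Lambda$. Thus
$M_0\subseteq M$. By Lemma~\ref{lem:rho}(2) and \eqref{eq:norm}, the sum of the
first $n-m$ numbers $\rho_j$ is at most $O(1)$. By Lemma~\ref{lem:rho}(3), each
of the others is at most $\rho$. On $S$ we have $|f|\le1$ and $\Phi\in\Lambda$.
So Proposition~\ref{prop:vol} and \eqref{eq:diam} give
\begin{equation}\label{eq:S}
\vol S\ll\exp\Bigl((1+\eta)h+\frac{m-1}{d}\,\rho\Bigr).
\end{equation}

\smallskip
\noindent{\it Step 4: the lattices through a given vector.} Fix $v\in S$. Put
\[ y=\Phi(v),\qquad X_v=\{L\in X_1 : v\in U_L\}. \]
By \eqref{eq:UL} and Proposition~\ref{prop:key},
$w^+(y)\ge\frac{d-2}{d-1}\rho-O(1)$. By Lemma~\ref{lem:fib}(2), there is
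$z\in\cO$ such that $f^\flat=f+zy^d$ is nonsingular and
\begin{equation}\label{eq:drop}
h(f^\flat)\le h-\frac{d-2}{d}\,\rho+O(1).
\end{equation}
For all $L\in X_v$ we have $y\in L^*$, so $f^\flat$ is integral on $L$.

Let $V''=V'\cap\ker y$, which has dimension $m-1$. For $L\in X_v$, put
\[ L^\flat=(M_0\oplus\cO v')\oplus(L\cap V'')\subseteq L. \]
Its index in $L$ is $[y(L'):y(v')\cO]$, which is $O(1)$ by \eqref{eq:UL}. This
index is a power of $q$, so either it equals $1$ or $q$ is bounded. Hence the
map $L\mapsto L^\flat$ has fibers of size $O(1)$. Moreover $\log\vol L^\flat$ is
bounded and takes $O(1)$ values. For each of these values, rescale the measure
and apply the induction hypothesis to $f^\flat$, with the prescribed summand
$M_0\oplus\cO v'$. Using \eqref{eq:drop}, $h(f^\flat)\ge0$ and
$\gamma_{m-1}\le\gamma_m-1$, we obtain
\begin{equation}\label{eq:Xv}
\#X_v\ll\exp\Bigl((\gamma_m-1)\Bigl(h-\frac{d-2}{d}\,\rho\Bigr)+\eta h\Bigr).
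\end{equation}

\smallskip
\noindent{\it Step 5: conclusion.} We have
$\frac12\#X_1\le\sum_L\vol U_L=\int_S\#X_v\,dv$. By \eqref{eq:X1}, \eqref{eq:S}
and \eqref{eq:Xv},
\[
\#X\ll\exp\Bigl(\gamma_mh+O(\eta h)
+\bigl(m-1-(\gamma_m-1)(d-2)\bigr)\frac{\rho}{d}\Bigr).
\]
If $d\ge4$, then $(\gamma_m-1)(d-2)\ge2(m-2)\ge m-1$. If $d=3$, then
$(\gamma_m-1)(d-2)=m-1$. As $\rho\ge0$, the last term can be dropped. Taking
$\eta$ small enough proves Theorem~\ref{thm:rel}. \qed

\begin{remark}
The loss for cubics occurs in Step 5. With the exponent $m-1$, a term $\rho/3$
would remain.
\end{remark}

\subsection{Plane cubics}\label{ss:cubic}
For plane cubics we recover the optimal exponent by working with linear forms
instead of vectors.

\begin{proposition}\label{prop:cubic}
Let $n=d=3$, and let $X$ be the set of lattices of volume $1$ on which the
nonsingular form $f$ is integral. Then $\#X\ll\exp((2+\varepsilon)h)$.
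\end{proposition}

\begin{proof}
Suppose $X\ne\emptyset$, and apply Lemma~\ref{lem:ends} with $G(L)=L^*$. As in
Step 2 above, we get a lattice $\Lambda$ and a subset $X_1$ satisfying
\eqref{eq:X1}, such that $L^*\subseteq\Lambda$ and $\|x\|_{L^*}\gg\|x\|$ for
$L\in X_1$ and $x\in Z(y_3)$. Since $M\subseteq L$, the form $f$ is integral on
$M$. So $\varphi\ge0$ and $\rho=\av_{Z(y_3)}\log\|x\|$. By
Lemma~\ref{lem:rho}(1) and (3),
\begin{equation}\label{eq:E}
h+\log\vol\Lambda\le2\rho.
\end{equation}

For $L\in X_1$, let $a$ be the least integer with $\pi^aM\subseteq L$. Then
$\pi^aM$ contains a primitive vector of $L$, so $y(\pi^aM)=\cO$ for at least
half of the $y\in L^*$. By Lemma~\ref{lem:sub}(2), there is a set
$U_L\subseteq L^*$ of volume at least $1/3$ on which
\[ y(\pi^aM)=\cO,\qquad\theta(y)=O(1),\qquad w(y)\ne-\infty. \]
If $y\in U_L$, then $y$ determines $a$, and $L=\pi^aM+(L\cap\ker y)$. The volume
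of $L\cap\ker y$ depends only on $y$. Hence so does
$\tau(y)=h(f,L\cap\ker y)$, which lies in $\frac16(\log q)\Z_{\ge0}$. By the case
$m=2$ of Theorem~\ref{thm:rel}, a given $y$ belongs to $\ll\exp(2\tau(y))$ of
the sets $U_L$.

Let $S_\tau$ be the set of $y\in\bigcup U_L$ with $\tau(y)=\tau$. We claim that
\begin{equation}\label{eq:Stau}
\vol S_\tau\ll\exp(2h-3\tau).
\end{equation}
This implies $\#X_1\ll\sum_\tau\exp(2h-\tau)\ll\exp(2h)$, and the proposition
follows.

To prove the claim, suppose that $\vol S_\tau>0$. Put
\[ r=\frac{\vol S_\tau}{24\cdot13^3\,\vol\Lambda},\qquad
Q(y)=\prod_{x\in Z(y)}f(x). \]
Then $Q$ is a nonzero form of degree $12$. Let $B\subset\Lambda$ be the set of
vectors with coordinates in $\{0,\dots,12\}$ in a fixed basis. For $u\in B$,
consider the $y\in\Lambda$ such that $Q(y+su)=0$ for some $s\in\Omega$ with
$|s|\le r$. By integration along the lines of direction $u$, they fill a
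proportion at most $12r$ of $\Lambda$. So there is a $y\in S_\tau$ which has this
property for no $u\in B$.

Write $Q(y+su)=\sum_jQ_j(u)s^j$. Then $|Q_j(u)|r^j\le|Q(y)|$ for all $u\in B$.
By interpolation, $\|Q_j\|_\Lambda\,r^j\ll|Q(y)|$. Now choose $s\in\Omega$ such
that $|\sum c_is^i|=\max|c_i|r^i$ for all polynomials over $K(y_3)$. Then
$|Q(y+sy_3)|\ll|Q(y)|$. For $x\in Z(y+sy_3)$, Equality~\eqref{eq:euler} with
$\partial=d/ds$ and Lemma~\ref{lem:der} give $|s\,y_3(x)|\ll|f(x)|$. Hence
$|y(x)|=|3f(x)-s\,y_3(x)|\ll|f(x)|$. As $P$ has degree $4$ in its first
argument, we obtain
\[ r^4|P(y_3,y)|\le|P(y+sy_3,y)|\ll|Q(y+sy_3)|\ll|Q(y)|. \]
Taking logarithms and dividing by $8$ gives
$w(y)\ge\frac12\log r+\rho-\theta(y)-O(1)$. By Lemma~\ref{lem:fib}(3) and
\eqref{eq:E},
\[
3(h-\tau)\ge2w(y)-O(1)\ge\log r+2\rho-O(1)\ge\log\vol S_\tau+h-O(1).
\]
This is \eqref{eq:Stau}.
\end{proof}

\section{Models over number fields}\label{s:global}

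We return to a nonsingular form $F$ over $k$.

\subsection{The upper bound}

\begin{theorem}\label{thm:global}
For all $\varepsilon>0$, we have
$m(F,\fd)\ll\Nm(\fd)^{\gamma/D+\varepsilon}$.
\end{theorem}

\begin{proof}
We may suppose that $F$ is itself a model with $\Delta(F)\cO_k=\fd$. In each
class counted by $m(F,\fd)$, choose a model $G=\lambda F\circ g$. By
\eqref{eq:disc}, $\lambda^n(\det g)^d$ is a unit. We first count, for each
prime $\p$, the possible homothety classes of the lattice $g\cO^n\subset K^n$.

Multiplying $g$ by an element of $K^*$ and changing $\lambda$ accordingly, we
can arrange that $0\le\ord_\p(\det g)<n$. Each of these $n$ values determines
$|\lambda|$ and the volume of $g\cO^n$. So a prescribed multiple $f$ of $F$ is
integral on $g\cO^n$, and $h(f,g\cO^n)=\ord_\p(\fd)(\log q)/D$. By
Theorem~\ref{thm:B}, there are at most
\[ C\,q^{(\gamma/D+\varepsilon/2)\ord_\p(\fd)} \]
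homothety classes, with $C$ independent of $\p$.

Suppose that $\p\nmid\fd$ and $c_\p=0$. By Lemma~\ref{lem:proper}, the matrix
$\lambda^{1/d}g$ has integral entries, and its determinant is a unit. Dividing
$g$ by an entry of largest absolute value, we see that
$g\in K^*\GL_n(\cO)$. So there is only one class at such a prime. If $\omega$
is the number of prime factors of $\fd$, then
$C^{\omega}\ll\Nm(\fd)^{\varepsilon/2}$. Hence there are
$\ll\Nm(\fd)^{\gamma/D+\varepsilon}$ families of local homothety classes.

If $G=\lambda F\circ g$ and $G'=\lambda'F\circ g'$ give the same family, then
$g'\cO_k^n=\mathfrak a\,g\cO_k^n$ for a fractional ideal $\mathfrak a$. If
$\mathfrak a$ is principal, then $G'=\mu G\circ u$ with $u\in\GL_n(\cO_k)$ and
$\mu\in k^*$. Comparing discriminants shows that $\mu$ is a unit. So the number
of classes of models giving the same family is at most the class number
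of~$k$.
\end{proof}

\subsection{Sharpness}
Let $\Aut(F)\subset\mathrm{PGL}_n(k)$ be the stabilizer of the hypersurface
$F=0$. It is a finite group. The following construction extends the lower
bound of \cite{BEG} for binary forms.

\begin{proposition}\label{prop:lower}
Suppose that $F$ has coefficients in $\cO_k$. For $c\in\cO_k\setminus\{0\}$,
let $\fd=c^D\Delta(F)\cO_k$. Then
\[ m(F,\fd)\ge\Nm(c\cO_k)^{n-1}/\#\Aut(F). \]
\end{proposition}

\begin{proof}
Let $a_2,\dots,a_n$ run through a set of representatives of $\cO_k/c\cO_k$. The
models
\[ F\circ g_a=F(cx_1+a_2x_2+\dots+a_nx_n,\,x_2,\dots,x_n) \]
have discriminant $c^D\Delta(F)$, and the lattices $g_a\cO_k^n$ are pairwise
distinct. Suppose that $F\circ g_a$ and $F\circ g_{a'}$ are equivalent. Then
$g_{a'}\cO_k^n=\sigma g_a\cO_k^n$ for a matrix $\sigma$ of unit determinant
which represents an element of $\Aut(F)$. Two such matrices representing the
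same element differ by a unit. So each equivalence class contains at most
$\#\Aut(F)$ of these models.
\end{proof}

\end{document}
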